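# Hyperplane sections of domains: a converse to Grothendieck's connectedness theorem and the problems of Lyubeznik and Varbaro

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a reduced complete local ring of dimension at least two is a hypersurface section of a complete local domain, up to radical, if and only if it is equidimensional and connected in codimension one. We show that every connected simplicial complex is the Lyubeznik complex of a hyperplane section of a standard graded domain, with the expected heights. This solves problems of Lyubeznik and Varbaro. Such complexes are also realized by normal complete local domains. For normal graded domains of dimension at least four there is an obstruction: the fundamental group of the Lyubeznik complex has Kazhdan's property (T). Its higher homology is arbitrary even for complete intersections, which answers a question of Katzman, Lyubeznik and Zhang.

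## 1. Introduction

Local rings are Noetherian. A graded $k$-algebra is finitely generated and $\mathbb N$-graded, with degree zero part $k$.

The *nerve* $\mathcal N(Y)$ of a Noetherian scheme $Y$ has the irreducible components of $Y$ as vertices. Its faces are the sets of components with a common point. The *Lyubeznik complex* $\mathfrak L(A)$ is the nerve of the punctured spectrum if $A$ is local, and of $\operatorname{Proj}A$ if $A$ is graded.

For an equidimensional ring, join two minimal primes when they lie in a common prime of height one. The ring is *connected in codimension one* if the resulting graph is connected.

Let $\Delta$ be a simplicial complex with vertex set $[s]$. Let $R$ be a local or graded domain of dimension $d>\dim\Delta+1$, and let $0\ne x\in R$. We say that $(R,x)$ *realizes* $\Delta$ if $xR$ has exactly $s$ minimal primes $\mathfrak p_1,\dots,\mathfrak p_s$ and

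$$\operatorname{ht}\sum_{i\in\sigma}\mathfrak p_i=\begin{cases}|\sigma|&\text{if }\sigma\in\Delta,\\ d&\text{if }\sigma\notin\Delta.\end{cases}$$

In that case $\mathfrak L(R/xR)=\Delta$.

### Previous results

Grothendieck proved that if $x$ is a nonzero nonunit of a complete local domain $R$, then $R/xR$ is connected in codimension one [SGA2, XIII.2.1]. Lyubeznik asked whether a four-dimensional domain can realize the hollow triangle. Varbaro asked whether every connected complex can be realized by a standard graded domain and a linear form [V, Problems 2.8 and 3.5]. He left both problems open and proved the following.

* There are a four-dimensional graded domain $R$ and a homogeneous $x$ with $H_1(\mathfrak L(R/xR);k)\neq0$ [V, Example 3.4].
* In characteristic zero, every complex is realized if $xR$ is replaced by a height one ideal that need not be principal [V, Theorem 2.9]. This follows [BDV]; see also [K].
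* In characteristic zero, $H_1(\mathfrak L(R/xR);k)=0$ if $X=\operatorname{Proj}R$ is connected, $(S_3)$, Du Bois in codimension two, and $H^1(X,\mathcal O_X)=0$ [V, Theorem 2.11]. Here, as in the proof given there, $\dim X\ge3$ and $x$ is a nonzerodivisor.

Katzman, Lyubeznik and Zhang proved that a standard graded algebra $A$ of depth at least three over a separably closed field has $\widetilde H_0(\mathfrak L(A);k)=\widetilde H_1(\mathfrak L(A);k)=0$ [KLZ]. They asked whether higher depth forces higher vanishing, as it does for Stanley–Reisner rings. The question is repeated in [BDV] and [V].

More recent results on dual complexes of divisors in rationally smooth varieties are in [HSWW, §5]. The last problem of [V], on square-free initial ideals, was settled in characteristic zero by Ramkumar [R]. To my knowledge, the two realization problems and the question of [KLZ] have remained open.

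### New results

The first theorem is a full converse to Grothendieck's theorem. It holds in every characteristic, including mixed characteristic, and for every residue field.

**Theorem A.** *Let $A$ be a reduced complete local ring of dimension $n\ge2$.*

1. *There are a complete local domain $R$ and $0\neq x\in R$ with $R/\sqrt{xR}\cong A$ if and only if $A$ is equidimensional and connected in codimension one.*
2. *Suppose these conditions hold and $A_\eta$ has embedding dimension at most two for every height one prime $\eta$. Then one can have $R/xR\cong A$.*
3. *Suppose in addition that the punctured spectrum of $A$ is Cohen–Macaulay. Then there are a normal complete local domain $R$ and $0\ne x\in R$ such that $xR$ is radical and the punctured spectra of $R/xR$ and $A$ are isomorphic.*

The second theorem solves the problems of Lyubeznik and Varbaro.

**Theorem B.** *Let $k$ be separably closed, let $\Delta$ be a finite connected simplicial complex, and let $d>\dim\Delta+1$.*

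1. *$\Delta$ is realized by a $d$-dimensional standard graded domain over $k$ and a linear form.*
2. *$\Delta$ is realized by a $d$-dimensional normal complete local domain $R\supset k$ and an element $x$ such that $xR$ is radical.*

One cannot ask for a ring that is both graded and normal.

**Theorem C.** *Let $R$ be a graded algebra over an algebraically closed field $k$ of any characteristic. Suppose $X=\operatorname{Proj}R$ is reduced and all its components have dimension at least three. Let $x$ be homogeneous of positive degree, not vanishing on any component of $X$.*

1. *If $X$ is normal and irreducible, then $\pi_1(\mathfrak L(R/xR))$ has Kazhdan's property (T). In particular $H_1(\mathfrak L(R/xR);\mathbb Z)$ is finite.*
2. *Let $X^\nu$ be the normalization of $X$. If $\operatorname{depth}\mathcal O_{X,p}\ge3$ at every non-normal closed point $p$, then*

$$\dim_{\mathbb Q}H_1(\mathfrak L(R/xR);\mathbb Q)\le\dim_k\ker\big(H^1(X,\mathcal O_X)\to H^1(X^\nu,\mathcal O_{X^\nu})\big).$$

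Part (2) contains [V, Theorem 2.11]. For normal $X$, the $(S_3)$, Du Bois and $H^1$ hypotheses of that theorem are all unnecessary. Every finite group occurs in part (1), by Example 4.2. I do not know whether an infinite group can occur.

Theorem C has no analogue in higher degrees.

**Theorem D.** *Let $k$ be algebraically closed, let $K$ be a finite connected simplicial complex, and let $d\ge4$. There are a $d$-dimensional normal standard graded complete intersection domain $R$ and a linear form $x\neq 0$ such that $R/xR$ is reduced and $\mathfrak L(R/xR)$ is homotopy equivalent to the suspension of $K$.*

Taking $K$ to be a circle gives reduced complete intersections $A$ of arbitrarily large depth with $H_2(\mathfrak L(A);k)\neq0$. So the question of [KLZ] has a negative answer.

**Example 1.1.** The hollow triangle has an explicit realization over any field, obtained by modifying [V, Example 3.4]. Consider the domain

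$$T=k[x,a,b,c,u,v]/(abc+x(b^3+c^3)).$$

Give $a,b,c$ weight $1$, give $u,v$ weight $-1$, and give $x$ weight $0$. The weight zero part is $R=k[x,au,av,bu,bv,cu,cv]$. It is positively graded by $\deg a=2$, $\deg b=\deg c=\deg x=1$ and $\deg u=\deg v=0$.

The ring $R/xR$ is the weight zero part of $k[a,b,c,u,v]/(abc)$. This is the Segre coordinate ring of $\{abc=0\}\times\mathbb P^1\subset\mathbb P^2\times\mathbb P^1$. The three components of this surface meet pairwise in lines and have no common point. Hence $\dim R=4$ and $(R,x)$ realizes the hollow triangle.

## 2. Complete local domains

We use freely that complete local rings are excellent. In particular they are catenary, and the integral closure of a complete local domain in a finite field extension is module-finite.

### 2.1. Deforming to a domain

**Proposition 2.1.** *Let $A$ be a reduced equidimensional complete local ring, and let $\Sigma$ be a finite set of height one primes. Assume that:*

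* *$A_\eta$ has embedding dimension at most two for each $\eta\in\Sigma$;*
* *each minimal prime lies in a member of $\Sigma$;*
* *joining two minimal primes when they lie in a common member of $\Sigma$ gives a connected graph.*

*Then $A\cong R/xR$ for a complete local domain $R$ and some $x\neq0$, with $R$ regular at the preimage of each $\eta\in\Sigma$.*

*Proof.* Write $A=Q/I$ with $Q$ a complete regular local ring and $c=\operatorname{ht}I\ge1$. Let $P\subset Q$ be the preimage of some $\eta\in\Sigma$. It has height $c+1$.

By the first hypothesis, $I_P$ contains $c-1$ members of a regular system of parameters of $Q_P$. Modulo these, $I_P$ is a radical ideal of pure height one in a regular local ring, so it is principal. Thus

$$I_P=(h_1,\dots,h_{c-1},f)Q_P,\quad\text{with }h_1,\dots,h_{c-1}\text{ independent in }PQ_P/P^2Q_P. \tag{1}$$

Let $U$ be the complement of the union of the primes $P$. The map $U^{-1}I\to\bigoplus_P I_P/PI_P$ is onto by the Chinese remainder theorem. Lifting, clearing denominators and applying Nakayama's lemma, we obtain $\mathbf h=(h_1,\dots,h_{c-1})$ and $f$ in $I$ that satisfy (1) for all $P$ at once.

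By prime avoidance there is $g\in U$ with $gI\subset(\mathbf h,f)$. By the second hypothesis, $g$ is a nonzerodivisor on $A$. Define

$$J=(\mathbf h,\,f-xg):g^\infty\subset Q[[x]],\qquad R=Q[[x]]/J.$$

*Step 1: $R/xR=A$.* If $u\in J$, setting $x=0$ gives $g^m u(0)\in I$ for some $m$. Hence $u(0)\in I$. Conversely, let $a\in I$ and write $ga\equiv bf \pmod{\mathbf h}$. Then $g(a-xb)\equiv b(f-xg)\pmod{\mathbf h}$, so $a-xb\in J$. Therefore $J+(x)=(I,x)$.

*Step 2: $x$ is a nonzerodivisor.* The ring $R$ embeds in $R_g=Q[[x]]_g/(\mathbf h,f-xg)$. In the regular ring $Q[[x]]_g$, the $c+1$ elements $\mathbf h,f-xg,x$ generate $(I,x)$, which has height $c+1$. So they form a regular sequence at every prime containing them.

*Step 3: regularity.* From now on identify primes of $A$ with their preimages in $R$. In the local ring of $Q[[x]]$ at $(P,x)$, the element $g$ is a unit and $f\in P$. By (1), the elements $\mathbf h,f-xg$ are part of a regular system of parameters. So $R_\eta$ is regular for $\eta\in\Sigma$.

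*Step 4: $R$ is a domain.* For a minimal prime $\mathfrak p$ of $A$, put $\mathfrak a_{\mathfrak p}=\ker(R\to R_{\mathfrak p})$. If $\mathfrak p\subset\eta\in\Sigma$, then $R_{\mathfrak p}$ is a localization of the domain $R_\eta$. Hence $\mathfrak a_{\mathfrak p}=\ker(R\to R_\eta)$, and this ideal is prime.

By the third hypothesis, all the $\mathfrak a_{\mathfrak p}$ equal one prime $\mathfrak a$. Since $A$ is reduced, $\mathfrak a\subset\bigcap\mathfrak p=xR$. By Step 2 we have $x\notin\mathfrak a$. Thus $\mathfrak a=x\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma. ∎

### 2.2. Splitting primes

To apply Proposition 2.1 in general, we pass to a finite extension whose components cross in pairs.

**Lemma 2.2.** *Let $B$ be a normal complete local domain of dimension at least two. Let $\mathfrak q_1,\dots,\mathfrak q_r$ be height one primes, not necessarily distinct, and let $K_j/\kappa(\mathfrak q_j)$ be finite field extensions. There is a module-finite normal extension domain $B'$ with pairwise distinct primes $\mathfrak q_j'$ over $\mathfrak q_j$ such that $\kappa(\mathfrak q_j')\cong K_j$ over $\kappa(\mathfrak q_j)$.*

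*Proof.* We first describe one step. Let $\mathcal S$ be a finite set of height one primes, let $\mathfrak q\in\mathcal S$, and let $\mu\in\kappa(\mathfrak q)[z]$ be monic and irreducible of degree $m$. Choose $\gamma\in\{0,1\}$ with $\mu(\gamma)\ne0$.

Since $\dim B\geq 2$, there is a height one prime $\mathfrak q_0\notin\mathcal S$. The semilocalization $O$ of $B$ at $\mathcal S\cup\{\mathfrak q_0\}$ is a principal ideal domain. By the Chinese remainder theorem there is a monic $F\in O[z]$ of degree $m+1$ that is Eisenstein at $\mathfrak q_0$ and satisfies

$$F\equiv(z-\gamma)\mu \pmod{\mathfrak q},\qquad F\equiv(z-1)z^m\pmod{\mathfrak r}\quad\text{for }\mathfrak r\in\mathcal S\setminus\{\mathfrak q\}.$$

Then $O[z]/(F)$ is a domain. Let $B'$ be the integral closure of $B$ in its fraction field.

Each irreducible factor of multiplicity one in these reductions gives a local ring of $O[z]/(F)$ with principal maximal ideal. That local ring is a discrete valuation ring, hence a localization of $B'$. So every member of $\mathcal S$ has a prime above it with trivial residue extension. Moreover $\mathfrak q$ has one further prime above it, with residue field $\kappa(\mathfrak q)[z]/(\mu)$.

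Now write each $K_j/\kappa(\mathfrak q_j)$ as a tower of one or more simple extensions, possibly trivial. Perform the step once for each simple extension. At each stage, let $\mathcal S$ consist of lifts, with unchanged residue fields, of the original primes and of all the primes created so far. Each step creates a new prime, so the resulting $\mathfrak q_j'$ are distinct. ∎

### 2.3. Proof of Theorem A

**Part (1).** Necessity follows from the principal ideal theorem, catenarity, and Grothendieck's theorem.

For sufficiency, let $\mathfrak p_1,\dots,\mathfrak p_s$ be the minimal primes of $A$. If $s=1$, take $R=A[[x]]$. Otherwise choose a tree $T$ on $[s]$ and, for each edge $e=ij$, a height one prime $\eta_e\supset\mathfrak p_i+\mathfrak p_j$. The primes $\eta_e$ need not be distinct.

Let $B_i$ be the normalization of $A/\mathfrak p_i$. For each edge $e=ij$, choose primes of $B_i$ and $B_j$ over $\eta_e$. Choose also a finite extension $K_e$ of $\kappa(\eta_e)$ containing both residue fields.

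By Lemma 2.2 we may replace each $B_i$ by a finite normal extension domain with the following property. For the edges $e$ containing $i$, there are pairwise distinct height one primes $\mathfrak q_{i,e}\subset B_i$ over $\eta_e$, together with $A$-algebra isomorphisms $\kappa(\mathfrak q_{i,e})\cong K_e$. Put

$$A'=\Big\{(b_i)\in\prod_iB_i:\ b_i\text{ and }b_j\text{ have the same image in }K_e\text{ for each edge }e=ij\Big\}.$$

Then $A\subset A'$ is a finite extension of reduced rings. Since $T$ is connected, $A'$ has no nontrivial idempotents, so it is complete local. Its minimal primes are the kernels $\mathfrak p_i'$ of the maps $A'\to B_i$, and it is equidimensional of dimension $n$. For $e=ij$, the prime $\eta_e'=\ker(A'\to K_e)$ has height one and contains $\mathfrak p_i'+\mathfrak p_j'$.

We compute the embedding dimension at $\eta'_e$. Put $\eta=\eta_e$, and tensor the exact sequence of $A$-modules

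$$0\to A'\to\prod_iB_i\to\bigoplus_{e'}K_{e'}$$

with the flat $A$-algebra $\widehat{A_\eta}$. The middle term becomes a product of complete discrete valuation rings, one for each prime over $\eta$. The summand $K_{e'}$ is unchanged if $\eta_{e'}=\eta$, and vanishes otherwise.

Distinct edges involve disjoint pairs of factors, because the $\mathfrak q_{i,e}$ are distinct. So the completion of $A'_{\eta'_e}$ is $V\times_{K_e}V'$, where $V$ and $V'$ are discrete valuation rings with residue field $K_e$. Its maximal ideal is generated by $(\varpi,0)$ and $(0,\varpi')$, for uniformizers $\varpi,\varpi'$.

Proposition 2.1 now gives a complete local domain $R'$ and $x\ne0$ with $R'/xR'=A'$. Let $R\subset R'$ be the preimage of $A$. The $R$-module $R'$ is generated by $1$ and lifts of generators of the $A$-module $A'$. Hence $R$ is local, and it is Noetherian by the Eakin–Nagata theorem. It is complete, being a submodule of the complete finite $R$-module $R'$.

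Finally, $xR'$ is an ideal of $R$ with $R/xR'=A$, and $(xR')^2\subset xR\subset xR'$. Thus $\sqrt{xR}=xR'$ and $R/\sqrt{xR}=A$.

**Part (2).** The singular locus of $A$ is closed and contains no minimal prime. So it contains only finitely many height one primes. Let $\Sigma$ consist of these, together with one height one prime above each minimal prime. A prime containing two minimal primes is singular, so Proposition 2.1 applies.

**Part (3).** Take $R$ from the proof of (2). If $\eta$ is a prime of $A$ of height at most one, then either $\eta\in\Sigma$ or $R_\eta/xR_\eta$ is regular. In both cases $R_\eta$ is regular.

Every height one prime $\mathfrak q$ of $R$ lies in such an $\eta$: take a prime minimal over $\mathfrak q+xR$. So $R$ satisfies $(R_1)$. At each nonmaximal prime containing $x$, the ring $R$ is also Cohen–Macaulay, and hence normal.

Let $\widetilde R$ be the normalization of $R$, a complete local domain. It follows that $\widetilde R/x\widetilde R$ and $A$ have the same punctured spectrum. The ring $\widetilde R/x\widetilde R$ is generically reduced. It has no embedded primes because $\widetilde R$ is normal, so it is reduced. ∎

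### 2.4. Proof of Theorem B(2)

If $\Delta$ is a point, take a power series ring and a variable. Otherwise $n=d-1\ge2$.

We recall the construction of [K] and [BDV]. Start with $s$ general hyperplanes $Y_i$ in $Z=\mathbb P^n$, and write $Y_\sigma=\bigcap_{i\in\sigma}Y_i$. Their nerve contains $\Delta$, since faces of $\Delta$ have at most $n$ elements.

If $\sigma\notin\Delta$ and $Y_\sigma\ne\emptyset$, blow up $Y_\sigma$ and replace the $Y_i$ by their strict transforms. This preserves simple normal crossings. It removes from the nerve exactly the faces containing $\sigma$. Repeating, we obtain a smooth projective $Z$ and a simple normal crossing divisor $Y=\bigcup Y_i$ with nerve $\Delta$. For $\sigma\in\Delta$ we have $\dim Y_\sigma=n-|\sigma|$.

Embed $Z$ in a projective space, and let $A$ be the completion of the homogeneous coordinate ring of $Y$. Homogeneous primes remain prime under completion, since the associated graded ring of the completed quotient is a domain. So $A$ is reduced and equidimensional of dimension $n$, and its minimal primes correspond to the $Y_i$. It is connected in codimension one because $\Delta$ is connected.

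The punctured spectrum of $A$ is a divisor in the punctured spectrum of the completed cone over $Z$, which is regular. Hence Theorem A(3) applies. In the resulting $d$-dimensional ring $R$, the ideal $\sum_{i\in\sigma}\mathfrak p_i$ has dimension $n-|\sigma|+1$ for $\sigma\in\Delta$, and dimension zero otherwise. So $(R,x)$ realizes $\Delta$. ∎

## 3. Standard graded domains

In this section $k$ is separably closed. We first realize a spanning tree of $\Delta$. We then create the remaining faces by pinching, in the sense of Ferrand [F].

**Lemma 3.1.** *Let $S$ be a reduced standard graded $k$-algebra. Let $W_1,\dots,W_r\subset\operatorname{Proj}S$ be pairwise disjoint nonempty closed sets, with $W_j$ of pure dimension $w_j$. Let $J$ be the ideal of $W=\bigcup W_j$. There is a graded subalgebra $R\subset S$ containing $J$, with $S$ finite over $R$, such that the finite surjection $\nu:\operatorname{Proj}S\to\operatorname{Proj}R$ satisfies:*

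* *$\nu$ maps the complement of $W$ isomorphically onto the complement of $\nu(W)$;*
* *$\nu(W)=\bigsqcup_j\mathbb P^{w_j}$, and each irreducible component of $W_j$ maps onto the $j$-th summand.*

*Proof.* For $e\gg0$ we have $(S/J)_e=\bigoplus_jH^0(W_j,\mathcal O(e))$. In the $j$-th summand choose $w_j+1$ elements with no common zero on $W_j$. Let $B\subset S/J$ be the subalgebra generated by all the chosen elements.

Then $S/J$ is finite over $B$. The chosen elements map each $W_j$ finitely to a coordinate subspace $\mathbb P^{w_j}$, and these subspaces are pairwise disjoint. Each component of $W_j$ maps onto $\mathbb P^{w_j}$ by dimension. So $\operatorname{Proj}B=\bigsqcup\mathbb P^{w_j}$.

Let $R$ be the preimage of $B$ in $S$. Then $S$ is finite over $R$, and $R$ is finitely generated by the Artin–Tate lemma. Since $J$ is an ideal of both rings, $R_f=S_f$ for each $f\in J$. Also $R/J=B$. Both assertions follow. ∎

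**Lemma 3.2.** *Let $T$ be a tree on $[s]$, let $n\ge2$, and let $r\ge1$. There are a standard graded domain $S$ of dimension $n+1$ and $0\ne t\in S_1$ such that $V(t)\subset\operatorname{Proj}S$ has components $Y_1,\dots,Y_s$ satisfying:*

* *their nerve is $T$, and $\dim(Y_i\cap Y_j)=n-2$ for each edge $ij$;*
* *each $Y_i$ contains $r$ pairwise disjoint copies of $\mathbb P^{n-2}$ that meet no other $Y_j$.*

*Proof.* Fix a hyperplane $H\subset\mathbb P^n$. We first construct a composite $\pi:Z\to\mathbb P^n$ of blow-ups with smooth centres such that $Y=\pi^{-1}(H)$ has the two properties. We start with $Z=\mathbb P^n$ and use two operations. Both keep the components of $Y$ smooth.

(a) Blow up a general complete intersection curve $C\subset Z$ of high degree. By Bertini's theorem, $C$ is smooth, misses all $Y_i\cap Y_j$ with $i\neq j$, and meets each $Y_i$ transversally in at least $r$ points. These points are rational because $k$ is separably closed. The preimage of $Y_i$ is its blow-up at these points. So the nerve and the pairwise intersections are unchanged. The fibres over these points are disjoint copies of $\mathbb P^{n-2}$ in $Y_i$ meeting no other component. For $n=2$ the blow-up is an isomorphism, and these fibres are the points themselves.

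(b) Blow up one such $\mathbb P^{n-2}\subset Y_i$. This adds one component to $Y$. It meets the strict transform of $Y_i$ in a copy of $\mathbb P^{n-2}$, and meets no other component.

Performing (a) and then (b) attaches a leaf at any chosen vertex. Build $T$ in this way, and finish with (a).

It remains to make $Y$ the support of a hyperplane section. There is an effective exceptional divisor $E$ such that $m\pi^*H-E$ is ample for $m\gg0$. Taking $m$ large and passing to a multiple, we get a very ample divisor $M$. Its coefficients are positive on all components of $Y$ and nonpositive on all other prime divisors.

Regard $H^0(Z,\mathcal O(M))$ as a subspace of $k(Z)$, and put

$$S^\circ=k\big[H^0(Z,\mathcal O(M))\,t\big]\ \subset\ S=S^\circ[t]\ \subset\ k(Z)[t].$$

Both are standard graded domains of dimension $n+1$, and $\operatorname{Proj}S^\circ=Z$. The map $S^\circ\to S/tS$ is onto, so $\operatorname{Proj}(S/tS)$ is a closed subscheme of $Z$. We show that its support is $Y$.

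Let $z\in Z$, and choose $u\in S^\circ_1$ not vanishing at $z$. The rational function $\psi=t/u$ has divisor $M$ near $z$. The structure sheaf of $\operatorname{Proj}(S/tS)$ has stalk $\mathcal O_{Z,z}[\psi]/(\psi)$ at $z$. If $z\notin Y$, then $\psi^{-1}\in\mathcal O_{Z,z}$, and this stalk is zero. If $z$ is a generic point of $Y$, then $\psi\in\mathfrak m_z$, and the stalk is nonzero. So the support is exactly $Y$. ∎

**Proof of Theorem B(1).** If $\Delta$ is a point, take a polynomial ring and a variable. Otherwise $n=d-1\ge2$. Apply Lemma 3.2 to a spanning tree $T\subset\Delta$, with $r$ the number of faces of $\Delta$.

For each face $\sigma$ with $|\sigma|\ge2$ and each $i\in\sigma$, choose a linear subspace $W_{\sigma,i}$ of dimension $n-|\sigma|\ge 0$ in one of the copies of $\mathbb P^{n-2}$ in $Y_i$. Use a different copy each time. Apply Lemma 3.1 to the sets $W_\sigma=\bigsqcup_{i\in\sigma}W_{\sigma,i}$.

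We obtain a $d$-dimensional graded domain $R$. It contains $t$, since $t$ vanishes on every $W_\sigma$. The zero set of $t$ in $\operatorname{Proj}R$ has the $s$ distinct components $\nu(Y_i)$.

A point of $\nu(W_\sigma)\cong\mathbb P^{n-|\sigma|}$ lies on $\nu(Y_i)$ exactly when $i\in\sigma$. Hence, for every $\tau\subset[s]$ with $|\tau|\ge2$,

$$\bigcap_{i\in\tau}\nu(Y_i)=\nu\Big(\bigcap_{i\in\tau}Y_i\Big)\ \cup\bigcup_{\tau\subset\sigma\in\Delta}\nu(W_\sigma).$$

The first set on the right is empty unless $\tau$ is an edge of $T$, in which case it has dimension $n-2$. So the intersection is empty for $\tau\notin\Delta$, and has dimension $n-|\tau|$ for $\tau\in\Delta$.

Choose $e$ such that the Veronese subring $R^{(e)}$ is standard graded. Then $t^e$ is a linear form in $R^{(e)}$, and $(R^{(e)},t^e)$ realizes $\Delta$. ∎

## 4. Proof of Theorem C

From now on $k$ is algebraically closed. A suitable power of $x$ defines an ample effective Cartier divisor $D$ on $X$. Let $D_1,\dots,D_s$ be its components, and put $N=\mathcal N(D)=\mathfrak L(R/xR)$. For a point $p\in D$, the set $\sigma(p)=\{i:p\in D_i\}$ is a face of $N$.

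### 4.1. The normal case

Assume $X$ is normal and irreducible. Then $D$ is connected, being ample. Put $G=\pi_1(N)$, based at the vertex $1$.

We use the following theorem of Shalom ([S, Theorem 6.1]; see also [BHV, §§3.1–3.2]). A finitely generated group $G$ has property (T) if every affine isometric action of $G$ on a real Hilbert space has almost fixed points. This means that there are points $v_m$ with $\|gv_m-v_m\|\to0$ for all $g\in G$.

The argument is a local-to-global computation modelled on Garland's method [G], with the Hodge index theorem as the local input. The Hodge index theorem on components is also used to bound the first Betti number of a dual complex in [BWX, Appendix B].

Let $\Lambda\subset N$ be the graph whose edges are the pairs $ij$ such that $D_i\cap D_j$ has codimension two in $X$.

Cut $X$ by general very ample divisors down to a threefold $X'$. By the theorems of Bertini and Seidenberg, $X'$ is normal and irreducible, and the $D_i\cap X'$ are distinct irreducible surfaces. Moreover $D_i\cap D_j\cap X'$ contains a curve for each edge $ij$ of $\Lambda$.

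Let $\pi:Z\to X'$ be a projective resolution of singularities. It exists by Hironaka's theorem in characteristic zero, and by [CP] in positive characteristic. Write

$$H=\pi^*(D|_{X'})=\sum_aE_a,$$

where the $E_a$ are positive multiples of distinct prime divisors. The divisor $H$ is nef.

Let $K$ be the nerve of $H$. Let $a_i$ be the vertex given by the strict transform of $D_i\cap X'$. For each $a$ choose $\lambda(a)$ with $\pi(E_a)\subset D_{\lambda(a)}$, taking $\lambda(a_i)=i$. This defines a simplicial map $\lambda:K\to N$.

For an edge $ab$ of $K$, the product $E_a\cdot E_b$ is a nonzero effective $1$-cycle, so $H\cdot E_a\cdot E_b\ge0$. Call the edge *positive* if this number is positive.

**Lemma 4.1.** *Every element of $G$ is the image under $\lambda$ of a loop of positive edges based at $a_1$.*

*Proof.* Let $p\in D$ be a closed point. The completion of $\mathcal O_{X,p}$ is a normal domain. By Grothendieck's theorem, its quotient by a local equation of $D$ is connected in codimension one. Minimal primes of this equation contract onto its minimal primes in $\mathcal O_{X,p}$, and contraction does not increase height. So the subgraph of $\Lambda$ induced on $\sigma(p)$ is connected.

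Every edge of $N$ lies in some simplex $\sigma(p)$. It is therefore homotopic, with fixed endpoints, to a path in $\Lambda$.

Now let $ij$ be an edge of $\Lambda$. Let $\xi$ be the generic point of a curve in $D_i\cap D_j\cap X'$. The fibre $\pi^{-1}(\xi)$ is connected because $X'$ is normal. It is covered by the $E_a$, and it meets both $E_{a_i}$ and $E_{a_j}$. So there is a path from $a_i$ to $a_j$ in $K$ whose consecutive divisors meet over $\xi$.

Each such intersection contains a curve that $\pi$ does not contract. Since $D$ is ample, all edges of this path are positive. The image of the path lies in the simplex $\sigma(\xi)$, so it is homotopic to the edge $ij$ with fixed endpoints. ∎

Let $G$ act by affine isometries on a real Hilbert space $\mathcal H$, with linear part $\rho$. Let $\widetilde K\to K$ be the pullback under $\lambda$ of the universal cover of $N$. The group $G$ acts freely on $\widetilde K$, with quotient $K$.

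*Step 1: a harmonic cocycle.* Fix an ample divisor $L$ on $Z$. For each edge $ab$ of $K$ put $w_{ab}=L\cdot E_a\cdot E_b>0$.

Let $\mathcal C$ be the space of $\mathcal H$-valued functions $c$ on oriented edges of $\widetilde K$ with $c(v,u)=-c(u,v)$ and $c(gu,gv)=\rho(g)c(u,v)$. It is a Hilbert space for the norm

$$\|c\|^2=\sum_{ab\text{ edge of }K}w_{ab}\,\|c(\tilde a,\tilde b)\|^2,$$

where $\tilde a\tilde b$ is any lift of $ab$. We set $c(u,u)=0$.

Let $f$ range over the maps from the vertices of $\widetilde K$ to $\mathcal H$ that are equivariant for the affine action. Put $df(u,v)=f(v)-f(u)$. The elements $df$ form a nonempty affine subspace of $\mathcal C$. Let $h=\lim df_m$ be the element of least norm in its closure.

As a limit of the $df_m$, it satisfies $h(u,v)+h(v,v')=h(u,v')$ whenever $\{u,v,v'\}$ is a face. By minimality, $h$ is orthogonal to $d\varphi$ for every $\rho$-equivariant $\varphi$.

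Fix a lift $\tilde a$ of each vertex $a$. If $b$ is adjacent to $a$, let $h_a(b)$ be the value of $h$ on the lift of $ab$ starting at $\tilde a$. For all other $b$, including $b=a$, put $h_a(b)=0$. Taking $\varphi$ supported on the orbit of $\tilde a$ gives

$$\sum_b(L\cdot E_a\cdot E_b)\,h_a(b)=0. \tag{2}$$

*Step 2: the Hodge index theorem.* Put $T_{abc}=E_a\cdot E_b\cdot E_c$, with repeated indices allowed. Fix $a$ and a vector $\epsilon\in\mathcal H$. By (2), the real divisor $F=\sum_b\langle h_a(b),\epsilon\rangle E_b$ satisfies $F\cdot L\cdot E_a=0$.

We also have $L^2\cdot E_a>0$. The Hodge index theorem, on a resolution of the surface underlying $E_a$, therefore gives $F^2\cdot E_a\le0$. Summing over an orthonormal basis of the span of the $h_a(b)$, we get

$$\sum_{b,c}T_{abc}\,\langle h_a(b),h_a(c)\rangle\le0. \tag{3}$$

*Step 3: summation.* Put $\ell_{ab}=\|h_a(b)\|^2$. This is symmetric in $a$ and $b$, and $\ell_{aa}=0$. If $T_{abc}\neq0$, then $\{a,b,c\}$ is a face of $K$. The cocycle identity on its lift at $\tilde a$ gives

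$$2\langle h_a(b),h_a(c)\rangle=\ell_{ab}+\ell_{ac}-\ell_{bc}.$$

Sum (3) over $a$. Using the symmetry of $T_{abc}$ and the equality $\sum_cE_c=H$, we obtain

$$0\ \ge\ \sum_{a,b,c}T_{abc}(\ell_{ab}+\ell_{ac}-\ell_{bc})=\sum_{a,b,c}T_{abc}\,\ell_{ab}=\sum_{a\ne b}(H\cdot E_a\cdot E_b)\,\ell_{ab}.$$

Every term on the right is nonnegative. Hence $h$ vanishes on all lifts of positive edges.

*Step 4: conclusion.* Let $g\in G$. By Lemma 4.1, the vertices $\tilde a_1$ and $g\tilde a_1$ are joined by a finite path of lifts of positive edges. Along this path $df_m\to h=0$. So the points $v_m=f_m(\tilde a_1)$ satisfy

$$gv_m-v_m=f_m(g\tilde a_1)-f_m(\tilde a_1)\to0.$$

By Shalom's theorem, $G$ has property (T). A discrete group with property (T) has finite abelianization. This proves Theorem C(1). ∎

### 4.2. The general case

We first construct, for every $m\geq 1$, a $k$-linear injection

$$\theta:H^1(N;k)\to H^1(mD,\mathcal O_{mD}).$$

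Let $c$ be a $1$-cocycle on $N$. For $U\subset D$ open, let $\mathcal P_c(U)$ be the set of families $(u_i)$ in $k$, indexed by the components meeting $U$, such that $u_i-u_j=c(i,j)$ whenever $D_i\cap D_j\cap U\neq\emptyset$.

This sheaf has sections near each point $p$, because $c$ is a coboundary on the simplex $\sigma(p)$. So it is a Zariski torsor under the constant sheaf $k$. Let $\theta(c)$ be the class of the induced $\mathcal O_{mD}$-torsor.

If $\theta(c)=0$, a global section gives regular functions $f_i$ on the reduced components $D_i$ with $f_i-f_j=c(i,j)$ on $D_i\cap D_j$. The $f_i$ are constant, so $c$ is a coboundary. Thus $\theta$ is injective.

Let $\nu:X^\nu\to X$ be the normalization, and put $N'=\mathcal N(\nu^*D)$. Choose a simplicial map $\lambda:N'\to N$ sending each component to a component containing its image. Then $\mathcal P_c$ pulls back to $\mathcal P_{\lambda^*c}$. By part (1), applied to each component of $X^\nu$, we have $H^1(N';\mathbb Z)=0$.

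Let $V=H^1(N;\mathbb Z)\otimes k\subset H^1(N;k)$. Its dimension is $\dim_{\mathbb Q}H_1(N;\mathbb Q)$. By the previous paragraph, every element of $\theta(V)$ pulls back to zero on $\nu^*(mD)$.

Put $\mathcal O'=\nu_*\mathcal O_{X^\nu}$ and $\mathcal Q=\mathcal O'/\mathcal O_X$. The sheaf $\mathcal O'$ has depth at least two at all closed points. By the hypothesis and the depth lemma, so does $\mathcal Q$ at the closed points of its support.

By the Enriques–Severi–Zariski lemma [SGA2, XII.1], a coherent sheaf $\mathcal F$ on $X$ with this depth property satisfies $H^1(\mathcal F(-mD))=0$ for $m\gg0$. Fix $m$ with

$$H^1(\mathcal O'(-mD))=H^1(\mathcal Q(-mD))=0.$$

Let $\alpha\in\theta(V)$. Its boundary in $H^2(\mathcal O_X(-mD))$ maps to zero in $H^2(\mathcal O'(-mD))$. That map is injective, since $H^1(\mathcal Q(-mD))=0$. Hence $\alpha$ is the restriction of some $\beta\in H^1(\mathcal O_X)$.

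The image of $\beta$ in $H^1(\mathcal O')$ restricts to zero on $\nu^*(mD)$, so it comes from $H^1(\mathcal O'(-mD))=0$. Thus $\theta(V)$ is contained in the image of $\ker(H^1(\mathcal O_X)\to H^1(\mathcal O'))$. This proves Theorem C(2). ∎

**Example 4.2.** Every finite group $G$ occurs in Theorem C(1), for each $n=\dim X\ge3$.

Take a smooth projective curve $C$ with a faithful $G$-action, and a free orbit $O\subset C$. On $C^n$, the divisor $\sum_j\mathrm{pr}_j^*O$ is ample, has simple normal crossings, and is invariant under the diagonal action. Its nerve is the $n$-fold join $O*\dots*O$. This complex is simply connected, and $G$ acts freely on it.

Blowing up all strata in order of increasing dimension replaces the nerve of the total transform by its barycentric subdivision. Do this twice, obtaining a variety $Z$ and a nerve $K$. Then the simplicial quotient $K/G$ triangulates $|K|/G$ [B, III.1].

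The total transform supports a $G$-invariant ample divisor. So its image in the normal projective variety $X=Z/G$ is the support of an ample Cartier divisor. The nerve of this divisor is $K/G$, which has fundamental group $G$. Take $R$ to be its section ring.

In particular, $\mathbb Q$ cannot be replaced in Theorem C(2) by a field of positive characteristic.

## 5. Proof of Theorem D

We use general linkage, as in [PS], with prescribed behaviour at finitely many points.

**Lemma 5.1.** *Let $Y_0\subset\mathbb P^N$ be reduced of pure dimension $n$, with $1\le n<N$. Let $P$ and $Q$ be disjoint finite sets of closed points of $Y_0$. Suppose $Y_0$ is a local complete intersection at each point of $P$. Then there is an irreducible $n$-dimensional variety $B\not\subset Y_0$ such that:*

* *$Y_0\cup B$ is a reduced complete intersection of forms of a single degree $e\ge2$;*
* *$B\cap P=\emptyset$ and $Q\subset B$.*

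*Proof.* Enlarge $P$ so that it contains a smooth point of $Y_0$, outside $Q$, on every component. Put $\mathcal J=\mathcal I_{Y_0}\mathcal I_Q$. Choose $e\geq 2$ such that $\mathcal J(e-1)$ is globally generated. Then the sections of $\mathcal J(e)$ embed $\mathbb P^N\setminus Y_0$ in a projective space.

Take $N-n$ general sections $f_j$ of $\mathcal J(e)$. By Bertini's theorem, they cut out in $\mathbb P^N\setminus Y_0$ a smooth irreducible variety of dimension $n$. Let $B$ be its closure.

The $f_j$ generate $\mathcal I_{Y_0}$ at each point of $P$. So $B\cap P=\emptyset$, and the complete intersection defined by the $f_j$ is generically reduced. It is therefore reduced and equal to $Y_0\cup B$.

At a point $q\in Q$, the $f_j$ lie in $\mathfrak m_q\mathcal I_{Y_0}$. They do not generate $\mathcal I_{Y_0}$ there, by Nakayama's lemma. Hence $q\in B$. ∎

Put $n=d-2\ge2$. Let $K$ have vertex set $[m]$, and let $T$ be a spanning tree of $K$. Form $K'=K\cup(0*T)$ by coning off $T$ with a new vertex $0$. Since $T$ is contractible, $K'$ is homotopy equivalent to $K$. It contains every edge $\{0,i\}$.

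*Step 1.* Take $m$ pairwise disjoint linear spaces of dimension $n-1$ in a large projective space. By Lemma 5.1, one further component completes them to a reduced complete intersection. Let

$$Y_1=V_0\cup V_1\cup\dots\cup V_m$$

be the projective cone over it, where $V_0$ comes from the added component. This is a reduced complete intersection of dimension $n$. All the $V_i$ contain the vertex $p$, and $V_i\cap V_j=\{p\}$ for $1\le i<j\le m$.

*Step 2.* For each nonempty $\sigma\in K'$ and each $i\in\sigma$, choose a closed point $q_{\sigma,i}\in V_i$ lying on no other component. Take all these points distinct. By Lemma 3.1 we can identify, for each $\sigma$, the points $q_{\sigma,i}$ to a single point $q_\sigma$.

The result is a reduced projective scheme $Y_0$ of pure dimension $n$, with components indexed by $0,\dots,m$. It is isomorphic to $Y_1$ near $p$. The set of components through a closed point of $Y_0$ is:

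* all of $\{0,\dots,m\}$ at $p$;
* $\sigma$ at $q_\sigma$;
* a subset of some $\{0,i\}$ at every other point.

*Step 3.* Embed $Y_0$ in some $\mathbb P^N$. Apply Lemma 5.1 with $P=\{p\}$ and with $Q$ the set of all the $q_\sigma$. We obtain a reduced complete intersection $Y=Y_0\cup B$.

Since $B$ contains every $q_\sigma$ and misses $p$, the link of the vertex $B$ in $\mathcal N(Y)$ is exactly $K'$. So $\mathcal N(Y)$ is the union of the full simplex on $\{0,\dots,m\}$ and the cone $B*K'$. These two contractible complexes meet in $K'$. Therefore $\mathcal N(Y)$ is homotopy equivalent to the suspension of $K'$, and hence to that of $K$.

*Step 4.* Let $A=k[y_0,\dots,y_N]/(f_1,\dots,f_{N-n})$ be the reduced coordinate ring of $Y$, with $\deg f_j=e$. For general forms $g_j\in k[y_0,\dots,y_N,x]$ of degree $e-1$, put

$$R=k[y_0,\dots,y_N,x]/(f_1+xg_1,\dots,f_{N-n}+xg_{N-n}).$$

Then $R/xR=A$. It follows that $R$ is a complete intersection of dimension $n+2=d$, and that $x$ is a nonzerodivisor.

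The linear system spanned by $f_j$ and the degree $e$ multiples of $x$ embeds the affine space $\{x\ne0\}$. So $R[1/x]$ is regular by Bertini's theorem. The ring $R$ is also regular at the height one primes containing $x$, because $A$ is reduced.

By Serre's criterion $R$ is normal. Being graded with $R_0=k$, it is a domain. Finally, $\mathfrak L(R/xR)=\mathcal N(Y)$. ∎
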